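# The Yu–Wang–Samworth theorem by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page proof of the Yu–Wang–Samworth variant of the Davis–Kahan theorem. It covers every block of consecutive eigenvalues and gives the original constants. The Hoffman–Wielandt inequality, on which the original proof rests, is not needed, and no other perturbation theorem is quoted. The operator-norm and Frobenius-norm bounds both follow from one choice of orthonormal test vectors.

## 1. The theorem

Let $\Sigma,\hat\Sigma\in\mathbb R^{p\times p}$ be symmetric, with eigenvalues $\lambda_1\ge\dots\ge\lambda_p$ and $\hat\lambda_1\ge\dots\ge\hat\lambda_p$. Fix $1\le r\le s\le p$ and put

$$
E=\hat\Sigma-\Sigma,\qquad J=\{r,\dots,s\},\qquad d=s-r+1,\qquad
\delta=\min(\lambda_{r-1}-\lambda_r,\ \lambda_s-\lambda_{s+1}),
$$

where $\lambda_0=\infty$ and $\lambda_{p+1}=-\infty$. Let $V=(v_r,\dots,v_s)$ and $\hat V=(\hat v_r,\dots,\hat v_s)$ have orthonormal columns with $\Sigma v_j=\lambda_jv_j$ and $\hat\Sigma\hat v_j=\hat\lambda_j\hat v_j$.

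The principal angles $\theta_1,\dots,\theta_d\in[0,\pi/2]$ are the angles whose cosines are the singular values of $\hat V^TV$. We write $\|\sin\Theta(\hat V,V)\|_F^2=\sum_i\sin^2\theta_i$.

**Theorem** (Yu, Wang and Samworth [9, Theorem 2]). *If $\delta>0$, then*

$$
\|\sin\Theta(\hat V,V)\|_F\le\frac{2\min(d^{1/2}\|E\|_{\rm op},\ \|E\|_F)}{\delta}. \tag{1}
$$

*Moreover, there is an orthogonal $\hat O\in\mathbb R^{d\times d}$ such that*

$$
\|\hat V\hat O-V\|_F\le\frac{2^{3/2}\min(d^{1/2}\|E\|_{\rm op},\ \|E\|_F)}{\delta}. \tag{2}
$$

The gap $\delta$ involves only $\Sigma$, unlike the gap in the $\sin\theta$ theorem of Davis and Kahan [3]. The perturbation need not be small, and $\hat\Sigma$ need not have any spectral gap.

## 2. Known proofs and what is new

**The residual proof.** The simplest proof of the full theorem that I know in the literature is the original one [9]. Let $\Lambda$ and $\hat\Lambda$ be the diagonal matrices of the eigenvalues indexed by $J$. With its Kronecker-product notation removed, that proof establishes

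$$
\delta\,\|\sin\Theta(\hat V,V)\|_F\le\|\Sigma\hat V-\hat V\Lambda\|_F\le\|E\hat V\|_F+\|\hat\Lambda-\Lambda\|_F. \tag{3}
$$

It then bounds the last term in two ways, each by a separate theorem:

- Weyl's inequality, $\max_j|\hat\lambda_j-\lambda_j|\le\|E\|_{\rm op}$.
- The Hoffman–Wielandt inequality [4], $\sum_j(\hat\lambda_j-\lambda_j)^2\le\|E\|_F^2$.

The second is the deepest ingredient. It is usually proved from Birkhoff's theorem on doubly stochastic matrices, or by a majorization argument.

**Short proofs of parts of the theorem.** The operator-norm half of (1) follows from a familiar dichotomy. If $\|E\|_{\rm op}\ge\delta/2$, the bound is trivial, because its left side is at most $d^{1/2}$. Otherwise Weyl's inequality supplies the separation that the Davis–Kahan theorem requires. See [7, Lemma 1] and [2, Corollary 2.8] for arguments of this kind. This does not prove the Frobenius half, which can be far from trivial when $\|E\|_{\rm op}\ge\delta/2$. Section 4 gives an example.

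For a leading block ($r=1$), Vu and Lei [8, Lemma 4.2 and Corollary 4.1] give a variational proof of the Frobenius bound, with the better constant $\sqrt2$. It uses the fact that a leading eigenspace maximizes a trace, which an interior eigenspace does not.

Versions of the bound for more general index sets and norms appear in [6, (1.1)] and [1, Theorem 3.2].

**What is new.** The contribution is a direct proof of the following statement, from which the theorem follows by summing squares.

**Proposition.** *Let $0<\delta<\infty$, and let $\rho_j$ be the distance from $\hat v_j$ to the column space of $V$. There are orthonormal vectors $u_r,\dots,u_s$ such that*

$$
\|Eu_j\|\ \ge\ \frac{\delta}{2}\,\rho_j\qquad\text{for every } j\in J. \tag{4}
$$

The idea is to make the dichotomy separately for each index. If $\hat\lambda_j$ stays near $[\lambda_s,\lambda_r]$, then $u_j=\hat v_j$ works. For each eigenvalue that has strayed, a dimension count supplies a unit vector $u_j$ with $\|Eu_j\|>\delta/2$. These replacement vectors are automatically orthogonal to the eigenvectors we kept, and this orthogonality yields the Frobenius bound.

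The individual tools are classical. The identity in the first case below underlies the Davis–Kahan theorem. The dimension count is the one used in textbook proofs of the Courant–Fischer and Weyl theorems [5, §§4.2–4.3]. The passage from (1) to (2) is the standard one, as in [9]. To my knowledge, the construction of the family $(u_j)$ and the resulting proof are new.

## 3. The proof

If $d=p$, then $V$ and $\hat V$ are orthogonal matrices, all the angles vanish, and $\hat O=\hat V^TV$ works. So assume $d<p$, which makes $\delta$ finite.

Extend the given vectors, within each eigenspace, to orthonormal bases $v_1,\dots,v_p$ and $\hat v_1,\dots,\hat v_p$ with $\Sigma v_i=\lambda_iv_i$ and $\hat\Sigma\hat v_i=\hat\lambda_i\hat v_i$. Then

$$
\rho_j^2=\sum_{i\notin J}(v_i^T\hat v_j)^2\le1 .
$$

**Proof of the Proposition.** Call $j\in J$ *high* if $\hat\lambda_j>\lambda_r+\delta/2$, *low* if $\hat\lambda_j<\lambda_s-\delta/2$, and *middle* otherwise. Since the $\hat\lambda_j$ are ordered, the high indices are $r,\dots,k$ and the low indices are $\ell,\dots,s$ for some $k<\ell$. Any of the three groups may be empty, in which case we skip it.

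*Middle indices.* Take $u_j=\hat v_j$. For $i\notin J$ we have $|\hat\lambda_j-\lambda_i|\ge\delta/2$ and

$$
v_i^TE\hat v_j=(\hat\lambda_j-\lambda_i)\,v_i^T\hat v_j .
$$

Squaring and summing over $i\notin J$ gives (4).

*High indices.* In $\operatorname{span}(\hat v_1,\dots,\hat v_k)$, the vectors orthogonal to $v_1,\dots,v_{r-1}$ form a subspace of dimension at least $k-r+1$. Choose orthonormal $u_r,\dots,u_k$ in it. Expanding $u_j$ in each of the two eigenbases gives

$$
\|Eu_j\|\ \ge\ u_j^T\hat\Sigma u_j-u_j^T\Sigma u_j\ \ge\ \hat\lambda_k-\lambda_r\ >\ \delta/2 .
$$

This implies (4), because $\rho_j\le1$.

*Low indices.* In $\operatorname{span}(\hat v_\ell,\dots,\hat v_p)$, the vectors orthogonal to $v_{s+1},\dots,v_p$ form a subspace of dimension at least $s-\ell+1$. Choose orthonormal $u_\ell,\dots,u_s$ in it. In the same way,

$$
\|Eu_j\|\ \ge\ u_j^T\Sigma u_j-u_j^T\hat\Sigma u_j\ \ge\ \lambda_s-\hat\lambda_\ell\ >\ \delta/2 .
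$$

The three groups lie in the spans of disjoint subsets of the orthonormal basis $(\hat v_i)$. Hence $u_r,\dots,u_s$ are orthonormal. ∎

**Proof of the Theorem.** By (4),

$$
\|\sin\Theta(\hat V,V)\|_F^2=d-\|\hat V^TV\|_F^2=\sum_{j\in J}\rho_j^2\le\frac4{\delta^2}\sum_{j\in J}\|Eu_j\|^2. \tag{5}
$$

The last sum is at most $d\|E\|_{\rm op}^2$ because the $u_j$ are unit vectors. It is at most $\|E\|_F^2$ because they extend to an orthonormal basis. This proves (1).

For (2), take a singular value decomposition $\hat V^TV=O_1\operatorname{diag}(\cos\theta_i)\,O_2^T$ and set $\hat O=O_1O_2^T$. Then

$$
\|\hat V\hat O-V\|_F^2=2d-2\operatorname{tr}(\hat O^T\hat V^TV)=2\sum_i(1-\cos\theta_i)\le2\sum_i\sin^2\theta_i ,
$$

so (2) follows from (1). ∎

## 4. Remarks

Nothing in this section is needed for the proof.

**In what sense the proof is simpler.** The chain (3) is short only because the eigenvalue estimates are proved elsewhere. The table compares everything the two proofs of (1) need, starting from the spectral theorem.

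| Ingredient | Residual proof | This proof |
|---|---|---|
| Expanding a residual in the eigenbasis of $\Sigma$ | needed | needed (middle indices) |
| Dimension count | needed, to prove Weyl's inequality | needed (high and low indices) |
| Hoffman–Wielandt inequality, with the convexity or majorization argument behind it | needed | not needed |
| Splitting the residual and bounding $\hat\Lambda-\Lambda$ | needed | not needed |
| A separate eigenvalue estimate for each norm | needed | not needed |

The first two rows are already present in the usual proof for a single eigenvector. So the full theorem needs no tool beyond those used for $d=1$. The Hoffman–Wielandt inequality is not reproved along the way: we only count the eigenvalues that cross two fixed thresholds, and never sum their displacements.

**Why replacement vectors are needed.** Let $p=d+2$, $r=2$ and $s=p-1$, and take

$$
\Sigma=\operatorname{diag}(1,0,\dots,0,-1),\qquad \hat\Sigma=\operatorname{diag}(-2,0,\dots,0,-1).
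$$

In terms of the standard basis, we may choose $V=(e_2,\dots,e_{p-1})$ and $\hat V=(e_3,\dots,e_p)$. Then $\delta=1$, $\|E\|_{\rm op}=\|E\|_F=3$ and $\|\sin\Theta(\hat V,V)\|_F=1$.

The usual dichotomy gives only the trivial bound $d^{1/2}$, whereas (1) gives $6$ for every $d$. Moreover $EV=E\hat V=0$, so neither set of eigenvectors can serve as the test vectors in (4). In our construction only the index $s$ is low. The dimension count replaces $\hat v_s=e_p$ by $u_s=\pm e_1$, the one direction in which $E$ acts.

**A slightly stronger bound.** Let $\sigma_1\ge\dots\ge\sigma_p$ be the singular values of $E$. Then (5) also gives

$$
\|\sin\Theta(\hat V,V)\|_F\le\frac2\delta\,(\sigma_1^2+\dots+\sigma_d^2)^{1/2}, \tag{6}
$$

whose right side is at most that of (1). To see this, take an orthonormal basis $(w_i)$ with $E^2w_i=\sigma_i^2w_i$, and put $c_i=\sum_{j\in J}(w_i^Tu_j)^2$. Then $0\le c_i\le1$ and $\sum_ic_i=d$, so

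$$
\sum_{j\in J}\|Eu_j\|^2=d\sigma_d^2+\sum_{i=1}^p(\sigma_i^2-\sigma_d^2)c_i\le d\sigma_d^2+\sum_{i=1}^d(\sigma_i^2-\sigma_d^2)=\sum_{i=1}^d\sigma_i^2 .
$$

One could also obtain (6) from (3), by quoting the stronger Lidskii–Mirsky theorem in place of the Weyl and Hoffman–Wielandt inequalities.

**Scope.** The proof uses the hypothesis of [9] that $J$ consists of consecutive indices. I make no claim to simplify the versions for arbitrary index sets in [1, 6].

## References

1. R. Chandak and H. Yun, Cross-subspace alignment and dimension selection: asymptotic geometry and phase transitions. arXiv:2611.35181 (2026).
2. Y. Chen, Y. Chi, J. Fan and C. Ma, Spectral methods for data science: a statistical perspective. *Found. Trends Mach. Learn.* 14 (2021). arXiv:2012.08496.
3. C. Davis and W. M. Kahan, The rotation of eigenvectors by a perturbation. III. *SIAM J. Numer. Anal.* 7 (1970), 1–46.
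4. A. J. Hoffman and H. W. Wielandt, The variation of the spectrum of a normal matrix. *Duke Math. J.* 20 (1953), 37–39.
5. R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed. Cambridge University Press, 2013.
6. M. Jirak and M. Wahl, Perturbation bounds for eigenspaces under a relative gap condition. *Proc. Amer. Math. Soc.* 148 (2020). arXiv:1803.03868.
7. V. Koltchinskii and K. Lounici, Asymptotics and concentration bounds for bilinear forms of spectral projectors of sample covariance. *Ann. Inst. Henri Poincaré Probab. Stat.* 52 (2016). arXiv:1408.4643.
8. V. Q. Vu and J. Lei, Minimax sparse principal subspace estimation in high dimensions. *Ann. Statist.* 41 (2013). arXiv:1211.0373.
9. Y. Yu, T. Wang and R. J. Samworth, A useful variant of the Davis–Kahan theorem for statisticians. *Biometrika* 102 (2015), 315–323. arXiv:1405.0680.
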